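\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shifted convolution sums in arbitrary rank]{Shifted convolution sums in arbitrary rank and multiplicative functions of bounded mean square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rankin--Selberg theory bounds the shifted convolution sum of two cuspidal automorphic representations of $\GL_m$ and $\GL_{m'}$ by $O(x)$. We improve this to $o(x)$, for a fixed shift and without assuming the Ramanujan conjecture, whenever one of the representations is essentially self-dual of rank at least two. Without self-duality we obtain the same estimate at almost all scales. The proof is a dichotomy. Either the two sequences carry their $\ell^2$-mass on almost disjoint sets, which we detect with a sieve, or both are approximable by superpositions of bounded multiplicative functions, to which known cases of Elliott's conjecture apply.
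\end{abstract}

\maketitle

\section{Introduction}

In 1927 Ingham \cite{Ing} proved that for every fixed $h\geq1$
\[
\sum_{n\leq x}d(n)d(n+h)\sim\frac{6}{\pi^2}\,\sigma_{-1}(h)\,x(\log x)^2 .
\]
The divisor function gives the Hecke eigenvalues of an Eisenstein series. If it is replaced by the Hecke eigenvalues of a cusp form, the main term disappears, and spectral theory bounds the sum by $O(x^{2/3+\varepsilon})$, see \cite{Ju}. Such \emph{shifted convolution sums} have become a basic tool in the study of moments, subconvexity and equidistribution.

They can be formed in any rank. Let $\pi$ and $\pi'$ be cuspidal automorphic representations of $\GL_m(\A_\Q)$ and $\GL_{m'}(\A_\Q)$ with unitary central characters. Let $\lambda_\pi(n)$ and $\lambda_{\pi'}(n)$ be the Dirichlet coefficients of their standard $L$-functions, extended by zero to $n\leq0$. For an integer $h\neq0$ put
\[
S(x)=\sum_{n\leq x}\lambda_\pi(n)\lambda_{\pi'}(n+h).
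\]
Both sequences are bounded in mean square, so Cauchy--Schwarz gives $S(x)\ll x$. One expects $S(x)=o(x)$ as soon as $m\geq2$.

\subsection{Shifted convolutions in higher rank}
Munshi \cite{Mu} obtained a power saving for smoothed sums on $\GL_3\times\GL_2$; see \cite{HL} for recent progress. Jiang and L\"u \cite{JL} proved $S(x)\ll x\log\log x/\log x$ for arbitrary $\pi$, when $\pi'$ comes from a cusp form for $\SL_2(\Z)$. These arguments depend on the factor of rank two. When both ranks are at least three, power savings are known after an additional average over $h$. On $\GL_3\times\GL_3$ an average of length $x^{1/6+\varepsilon}$ suffices by work of Pal and Pal \cite{PP}, who record cancellation for a fixed shift as an open problem. Larger ranks are treated, again on average, in \cite{Mo}.

A second approach ignores the signs. Elliott, Moreno and Shahidi \cite{EMS} observed that Hecke eigenvalues on $\GL_2$ tend to zero in absolute mean. Holowinsky \cite{Ho} used a sieve to show that their shifted products do so too. Under the Ramanujan conjecture the bound of Nair and Tenenbaum \cite{NT} extends this to higher rank, provided that $|\lambda_\pi(p)|$ stays away from $1$ for sufficiently many primes. For a general cusp form of rank $m\geq3$, neither the Ramanujan conjecture nor this proviso is known. The difficulty is already visible for lifts from $\GL_2$.

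\medskip
\noindent{\sc Example.} Let $f$ be a Hecke--Maass cusp form for $\SL_2(\Z)$. By \cite{Ki,KS}, $\pi=\Sym^4f$ is a self-dual cuspidal representation of $\GL_5$. With $t_p=\lambda_f(p)^2$ we have $\lambda_\pi(p)=t_p^2-3t_p+1$. The lifts up to $\Sym^4$ give the mean values $1,2,5,14$ for $t_p,\dots,t_p^4$. The measure $\frac13\delta_0+\frac12\delta_1+\frac16\delta_3$ has the same four moments, and $t^2-3t+1=\pm1$ on its support. These moments are therefore compatible with $|\lambda_\pi(p)|=1$ for all $p$, in which case absolute values gain nothing. Theorem \ref{thm1} shows nevertheless that $\sum_{n\leq x}\lambda_\pi(n)\lambda_\pi(n+h)=o(x)$.

\subsection{Main results}
A \emph{twist} of $\pi$ is a representation $\pi\otimes\chi|\cdot|^{it}$, with $\chi$ a Dirichlet character and $t\in\R$. We call $\pi$ \emph{essentially self-dual} if its contragredient $\tilde\pi$ is a twist of $\pi$.

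\begin{theorem}\label{thm1}
Let $m\geq2$ and let $\pi$ be essentially self-dual. Then for every $\pi'$ and every fixed $h\neq0$ we have
\[
\sum_{n\leq x}\lambda_\pi(n)\lambda_{\pi'}(n+h)=o(x).
\]
\end{theorem}

Self-duality can be dropped if we discard a sparse set of $x$.

\begin{theorem}\label{thm2}
Let $m\geq2$, let $\pi$ and $\pi'$ be arbitrary, and fix $h\neq0$.
\begin{enumerate}
\item[(a)] If $\pi'$ is not a twist of $\tilde\pi$, then
$\displaystyle\int_3^X\frac{|S(x)|}{x}\,\frac{dx}{x}=o(\log X)$.
\item[(b)] In all cases,
$\displaystyle\int_3^X\frac{|S(x)|}{x}\,\frac{dx}{x\log x}=o(\log\log X)$.
\end{enumerate}
\end{theorem}

Equivalently, $S(x)=o(x)$ outside a set of logarithmic density zero in (a), and outside a set of doubly logarithmic density zero in (b). To our knowledge, no improvement on $S(x)\ll x$ for a fixed shift was previously known for general representations with $m,m'\geq3$.

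Both theorems have limitations. They give no rate in general. They compare $S(x)$ with the Cauchy--Schwarz bound, and not with the sum of the absolute values of its terms, which is the stronger comparison proposed in \cite{JL}. We also cannot remove the exceptional scales from Theorem \ref{thm2}. Remark \ref{rem1} identifies a bound for $L(1+it,\pi\otimes\chi)$ which would do so.

\subsection{Beyond the sieve}
We call $\pi$ \emph{nearly unimodular} if
\begin{equation}\label{U}
\sum_p\frac{(1-|\lambda_\pi(p)|)^2}{p}<\infty .
\end{equation}
The general Sato--Tate conjecture predicts that this never happens for $m\geq2$. We do not know how to prove that, and we treat both possibilities instead.

If \eqref{U} fails for $\pi$ or $\pi'$, however slowly the series diverges, then $S(x)=o(x)$ holds even with absolute values inside the sum. This is Theorem \ref{thm3} below. Its proof follows the plan of \cite{Ho}. The points to note are that it needs no moment beyond the second, and that the sifting range is adapted to the rate of divergence.

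If \eqref{U} holds for both representations, absolute values are of no use. But \eqref{U} then replaces the Ramanujan conjecture, since it forces $|\lambda_\pi(n)|^2$ to be uniformly integrable. This phenomenon is familiar from the mean value theorems of Elliott \cite{El} and Indlekofer \cite{Ind}. It reduces the problem to multiplicative functions bounded by one. For these we use results on Elliott's conjecture that grew out of the work of Tao \cite{Ta}: the recent preprint \cite{OA} for Theorem \ref{thm1}, and two theorems of Tao and Ter\"av\"ainen \cite{TT1,TT2} for Theorem \ref{thm2}.

\subsection{The plan of the paper}
Section \ref{sec:ex} lists special cases. Section \ref{sec:red} states Theorem \ref{thm3} and reduces the main results to nearly unimodular representations, and Section \ref{sec:heur} explains the shape of that theorem. Section \ref{sec:L} collects what we need about $L$-functions. We prove Theorem \ref{thm3} in Section \ref{sec:sieve}, study nearly unimodular representations in Section \ref{sec:uni}, and finish in Section \ref{sec:end}.

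Implied constants may always depend on $\pi$ and $\pi'$. We write
\[
\lambda=\lambda_\pi,\qquad\lambda'=\lambda_{\pi'},\qquad a=|\lambda|,\qquad a'=|\lambda'|.
\]
Objects attached to $\pi'$ carry a prime, and every statement about $\pi$ in Section \ref{sec:L} has an analogue for $\pi'$.

\section{Instances of Theorems \ref{thm1} and \ref{thm2}}\label{sec:ex}

\noindent{\sc Example 1:} \emph{Maass forms on $\GL_3$.} Let $A(n,1)$ and $A'(n,1)$ be the Hecke eigenvalues of two cusp forms for $\SL_3(\Z)$. If one of them is self-dual, then $\sum_{n\leq x}A(n,1)A'(n+h,1)=o(x)$. If they are not dual to each other, the same holds outside a set of logarithmic density zero. One of these two cases applies whenever $A=A'$. The sum $\sum_{n\leq x}A(n,1)A(1,n+h)$ for a form that is not self-dual is covered by Theorem \ref{thm2}(b).

\medskip
\noindent{\sc Example 2:} \emph{Siegel modular forms.} Let $F$ be a cuspidal Hecke eigenform for ${\rm Sp}_4(\Z)$ which is not a Saito--Kurokawa lift. Its spinor $L$-function belongs to a self-dual cuspidal representation of $\GL_4$ by \cite{PSS}. Theorem \ref{thm1} therefore applies to the correlation of its coefficients with those of any $\pi'$, and in particular with themselves.

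\medskip
\noindent{\sc Example 3:} \emph{Equidistribution of exponential sums.} Let $\pi$ be as in Theorem \ref{thm1}. For every continuous function $\psi$ on $\R/\Z$ we have
\[
\int_0^1\psi(\alpha)\Big|\sum_{n\leq x}\lambda(n)e^{2\pi in\alpha}\Big|^2d\alpha
=\int_0^1\psi(\alpha)\,d\alpha\sum_{n\leq x}|\lambda(n)|^2+o(x).
\]
For a non-trivial character $\psi$ this is Theorem \ref{thm1} with $\pi'=\tilde\pi$, apart from finitely many boundary terms which are $o(x)$ by \eqref{LRS}. The general case follows by uniform approximation.

\section{Reduction to nearly unimodular representations}\label{sec:red}

The following estimate is uniform in the shift and places no condition on $\pi$ or $\pi'$.

\begin{theorem}\label{thm3}
For $x\geq3$ and $1\leq|h|\leq x$ put
\[
H=\sum_{\substack{p\leq x\\ p\nmid h}}\frac{(1-a(p))^2+(1-a'(p))^2}{p}.
\]
Then
\[
\sum_{n\leq x}|\lambda_\pi(n)\lambda_{\pi'}(n+h)|\ll x\,(1+H)^2e^{-H/2}.
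\]
\end{theorem}

If $h$ is fixed and \eqref{U} fails for $\pi$ or $\pi'$, then $H\to\infty$ with $x$, and hence $S(x)=o(x)$. \emph{In proving Theorems \ref{thm1} and \ref{thm2} we may therefore assume that both representations are nearly unimodular.}

Information on just one of the two representations already gives a rate.

\begin{cor}\label{cor4}
Let $f$ be a holomorphic newform of weight at least $2$, with trivial nebentypus and without complex multiplication. For $k\geq1$ put
\[
\gamma_k=1-\frac2\pi\int_0^\pi|\sin((k+1)\theta)|\sin\theta\,d\theta>0 .
\]
Then for every $\pi'$ and $\varepsilon>0$ we have, uniformly in $1\leq|h|\leq x$,
\[
\sum_{n\leq x}|\lambda_{\Sym^kf}(n)\lambda_{\pi'}(n+h)|\ll_{f,k,\varepsilon}x(\log x)^{-\gamma_k+\varepsilon}.
\]
\end{cor}

\begin{proof}
The lift $\pi=\Sym^kf$ is cuspidal by \cite{NTh}. By the Sato--Tate theorem \cite{BGHT}, $(1-a(p))^2$ has mean value $2\gamma_k$ over the primes. It is bounded, so the primes dividing $h$ contribute $o(\log\log x)$ to the sum defining $H$. Thus $H\geq(2\gamma_k-o(1))\log\log x$.
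\end{proof}

\section{Heuristics}\label{sec:heur}

This section is not used in the proofs. Normalize $a(n)^2$ and $a'(n+h)^2$ to be probability measures on the integers $n\leq x$. Up to a constant factor, $x^{-1}\sum a(n)a'(n+h)$ is the Hellinger affinity of these measures. For a prime $p\nmid h$ the events $p\mid n$ and $p\mid n+h$ have approximate probabilities
\[
\Big(\frac{a(p)^2}{p},\frac1p\Big)\quad\text{for the first measure,}\qquad
\Big(\frac1p,\frac{a'(p)^2}{p}\Big)\quad\text{for the second.}
\]
The affinity of the two local distributions is therefore about
\[
1-\frac{(1-a(p))^2+(1-a'(p))^2}{2p}.
\]
If different primes behave independently, the total affinity is of order $e^{-H/2}$. This suggests that Theorem \ref{thm3} is sharp for fixed $h$, up to the factor $(1+H)^2$.

The model also explains the role of \eqref{U}. By a theorem of Kakutani \cite{Ka}, two infinite products of equivalent measures are either mutually singular or equivalent, according as the product of the affinities vanishes or not. In the first case the two sequences live on different integers. In the second case $a(n)^2$ should be uniformly integrable, so that $\lambda$ behaves like a bounded function.

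\section{$L$-functions}\label{sec:L}

\subsection{Generalities}
The standard facts recalled here are collected in \cite[\S\S2--3]{Ji}. Let $N$ be the product of the conductors of $\pi$ and $\pi'$, and put $\delta=1/(\max(m,m')^2+1)$. By the bounds of Luo--Rudnick--Sarnak and M\"uller--Speh, the local parameters of $\pi$ and of all its twists satisfy
\begin{equation}\label{LRS}
|\alpha_j(p)|\leq p^{1/2-\delta},
\end{equation}
and the corresponding bound holds at infinity. The function $L(s,\pi\times\pi')$ is entire unless $\pi'$ is a twist of $\tilde\pi$. The function
\[
L(s,\pi\times\tilde\pi)=\sum_nR(n)n^{-s}
\]
has a simple pole at $s=1$, with residue $\kappa>0$ say. Its coefficients are multiplicative and satisfy $a(n)^2\leq R(n)$. For $p\nmid N$ the coefficient of $p^{-ks}$ in its logarithm is
\begin{equation}\label{logcoef}
\frac1k\Big|\sum_j\alpha_j(p)^k\Big|^2\in[0,R(p^k)],
\end{equation}
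and $R(p)=a(p)^2$. Jiang's strong form of Hypothesis H \cite[\S1]{Ji} states that $\sum_p\sum_{k\geq2}R(p^k)p^{-k\sigma}$ converges for $\sigma>1-1/(m^2+1)$. In particular
\begin{equation}\label{HH}
\sum_p\sum_{k\geq2}\frac{R(p^k)}{p^{k(1-\delta/2)}}<\infty .
\end{equation}

For $z\geq2$ put $\sigma_z=1+1/\log z$. Evaluating the logarithmic derivative of $L(s,\pi\times\tilde\pi)$ at $\sigma_z$ and using positivity, we get
\begin{equation}\label{cheb}
\sum_{p\leq z}\frac{a(p)^2\log p}{p}\ll\log z .
\end{equation}
By partial summation this gives, for any complex numbers $c_p\ll1+a(p)^2$,
\begin{equation}\label{trunc}
\sum_p\frac{c_p}{p^{\sigma_z}}=\sum_{p\leq z}\frac{c_p}{p}+O(1).
\end{equation}
Together with \eqref{logcoef} and \eqref{HH} we obtain
\begin{equation}\label{mertens}
\sum_{p\leq z}\frac{a(p)^2}{p}=\log\log z+O(1).
\end{equation}
Finally, for $p\nmid N$ the local factor $L_p=\sum_{k\geq0}R(p^k)p^{-k}$ satisfies
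\begin{equation}\label{Lp}
\frac{a(p)^2}{p}\leq\log L_p\leq\frac{a(p)^2}{p}+\sum_{k\geq2}\frac{R(p^k)}{p^k}.
\end{equation}

\subsection{$L$-functions near the line $\Re s=1$}
Let $\chi$ be a Dirichlet character modulo $q$, and let $\Pi$ be the twist of $\pi$ by the primitive character inducing $\chi$. We denote it by $\pi\otimes\chi$. Then $\lambda_\Pi(p)=\lambda(p)\chi(p)$ for $p\nmid qN$, while $|\lambda_\Pi(p)|\leq a(p)$ for $p\nmid N$ and $\lambda_\Pi(p)\ll1$ for $p\mid N$. By \eqref{LRS} the higher prime powers contribute $O(1)$ to $\log L(s,\Pi)$ in $\Re s>1$. So \eqref{trunc} gives, uniformly in $\chi$ and $t$,
\begin{equation}\label{logL}
\log|L(\sigma_z+it,\Pi)|=\Re\sum_{p\leq z}\frac{\lambda_\Pi(p)}{p^{1+it}}+O(1).
\end{equation}

\begin{lemma}\label{lem:upper}
Let $m\geq2$. For $\sigma>1$ and $t\in\R$ we have $L(\sigma+it,\pi\otimes\chi)\ll\log(q(|t|+3))$.
\end{lemma}

\begin{proof}
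Put $z=q(|t|+3)$. For $\sigma\geq\sigma_z$ we use $a\leq(1+a^2)/2$, \eqref{trunc} and \eqref{mertens} to get
\[
\log|L(\sigma+it,\Pi)|\leq\sum_p\frac{a(p)}{p^{\sigma_z}}+O(1)\leq\log\log z+O(1).
\]
The function $L(s,\Pi)$ is entire and has conductor $O(q^m)$. In its Hadamard factorization \cite[Theorem 5.6]{IK} every zero $\rho$ satisfies $\Re(1/(s-\rho))\geq0$ for $\Re s>1$. Hence
\[
-\Re\frac{L'}{L}(\sigma+it,\Pi)\leq C\log z\qquad(1<\sigma\leq2)
\]
for a constant $C$. Integrating from $\sigma$ to $\sigma_z$, we see that $\log|L(\sigma+it,\Pi)|$ exceeds $\log|L(\sigma_z+it,\Pi)|$ by at most $C$ when $1<\sigma<\sigma_z$.
\end{proof}

\subsection{Rankin--Selberg coefficients in progressions}

\begin{lemma}\label{lem:AP}
There is a constant $A\geq1$ with the following property. Let $q$ and $r$ be coprime to each other and to $N$, with $r$ squarefree, and let $(b,q)=1$. Then for $X\geq1$
\[
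\sum_{\substack{l\equiv b\ (q)\\ r\mid l}}R(l)e^{-l/X}
=\frac{\kappa X}{\varphi(q)}\prod_{p\mid q}\frac1{L_p}\prod_{p\mid r}\Big(1-\frac1{L_p}\Big)+O\big(X^{1/2}(qr)^A\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a character modulo $q$, induced by the primitive character $\chi^*$. Write $L_p(s)$ for the local factors of $L(s,\pi\times\tilde\pi\otimes\chi^*)$. Then
\[
\sum_{r\mid l}\frac{R(l)\chi(l)}{l^s}=L(s,\pi\times\tilde\pi\otimes\chi^*)\prod_{p\mid q}L_p(s)^{-1}\prod_{p\mid r}\big(1-L_p(s)^{-1}\big).
\]
If $\chi^*\neq1$, then $\tilde\pi\otimes\chi^*$ is ramified at a prime where $\pi$ is not, so the $L$-function on the right is entire. By the convexity bound and \eqref{LRS}, the right-hand side is $O((qr(1+|s|))^A)$ in $1/2\leq\Re s\leq2$, away from $s=1$. We multiply by $\Gamma(s)X^s$, integrate over $\Re s=2$, and move the contour to $\Re s=1/2$. Only the principal character gives a residue. Orthogonality of characters completes the proof.
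\end{proof}

The case $q=r=1$ shows that
\begin{equation}\label{RS}
\sum_{n\leq X}a(n)^2\leq\sum_{n\leq X}R(n)\ll X\qquad(X>0).
\end{equation}
For a set $\cP$ of primes, let $n_\cP$ be the largest divisor of $n$ composed of primes in $\cP$.

\begin{lemma}\label{lem:smooth}
Let $y\geq2$, and let $\cP$ be a set of primes $p\leq y$ not dividing $N$. For $X,Y\geq1$ we have
\[
\sum_{\substack{n\leq X\\ n_\cP>Y}}R(n)\ll X\exp\Big(-\frac{\delta\log Y}{4\log y}\Big).
\]
\end{lemma}

\begin{proof}
Put $\theta=\delta/(4\log y)\leq\delta/2$. Let $j$ be the multiplicative function with $j(p^k)=p^{k\theta}-1$ for $p\in\cP$ and $j(p^k)=0$ otherwise. Then $n_\cP^\theta=\sum j(d)$, where $d$ runs over the divisors of $n$ with $(d,n/d)=1$. By \eqref{RS},
\[
\sum_{n\leq X}R(n)n_\cP^\theta\leq\sum_dj(d)R(d)\sum_{l\leq X/d}R(l)\ll X\prod_{p\in\cP}\Big(1+\sum_{k\geq1}\frac{j(p^k)R(p^k)}{p^k}\Big).
\]
We have $j(p)\ll\theta\log p$, so the product is bounded by \eqref{cheb} and \eqref{HH}. It remains to divide by $Y^\theta$.
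\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:sieve}

\subsection{Setting up}
We may assume that $x$ is large. Put $\eta=1/(8A+16)$, with $A$ as in Lemma \ref{lem:AP}. Let $u\geq38/\eta$ be a parameter such that $y=x^{1/u}\geq2$, and let $\cP$ be the set of primes $p\leq y$ not dividing $2hN$. We enlarge the sum to all $n$ such that $n$ and $n+h$ lie in $[1,2x]$, and factor
\[
n=dl,\qquad n+h=d'l',\qquad d=n_\cP,\qquad d'=(n+h)_\cP .
\]
No prime of $\cP$ divides $h$, so $(d,d')=1$.

By Cauchy--Schwarz, \eqref{RS} and Lemma \ref{lem:smooth}, the terms with $\max(d,d')>x^\eta$ contribute $O(xe^{-cu})$, where $c=\eta\delta/8$. In the other terms we write
\[
a(n)a'(n+h)\leq a(d)a'(d')\,R(l)^{1/2}R'(l')^{1/2}
\]
and apply Cauchy--Schwarz again. This gives
\begin{equation}\label{split}
\sum_{n\leq x}a(n)a'(n+h)\ll(TT')^{1/2}+xe^{-cu},
\end{equation}
where
\[
T=\sum a(d)a'(d')R(l),\qquad T'=\sum a(d)a'(d')R'(l'),
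\]
both sums running over those $n$ with $d,d'\leq x^\eta$.

\subsection{Bounding $T$ and $T'$}

\begin{lemma}\label{lem:T}
We have
\[
T\ll x\exp\Big(\sum_{p\in\cP}\frac{a(p)+a'(p)-1-a(p)^2}{p}\Big).
\]
The same holds for $T'$, with $a'(p)^2$ in place of $a(p)^2$.
\end{lemma}

\begin{proof}
The second claim follows from the first on exchanging $\pi$ and $\pi'$ and replacing $h$ by $-h$.

Fix $d$ and $d'$, put $X=2x/d$, and let $\cP'$ be the set of $p\in\cP$ not dividing $d'$. Every $l$ occurring in $T$ satisfies $l\leq X$ and $d'\mid dl+h$, and $l(dl+h)$ has no prime factor in $\cP'$. We give the integers $l\geq1$ with $d'\mid dl+h$ the weights $R(l)e^{-l/X}$, and sift $l(dl+h)$ by $\cP'$.

Let $r$ be a squarefree product of primes in $\cP'$. No such prime divides both $l$ and $dl+h$, and none divides both $d$ and $dl+h$. So the condition $r\mid l(dl+h)$ is the disjoint union, over the factorizations $r=r_1r_2$ with $(r_2,d)=1$, of the conditions $r_1\mid l$, $r_2\mid dl+h$. In each of these $l$ lies in one reduced class modulo $d'r_2$. By Lemma \ref{lem:AP}, the total weight of the $l$ with $r\mid l(dl+h)$ is
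\[
M\omega(r)+O\big(X^{1/2}r(d'r)^A\big),\qquad M=\frac{\kappa X}{\varphi(d')}\prod_{p\mid d'}\frac1{L_p},
\]
where $\omega$ is multiplicative and
\[
1-\omega(p)=\frac1{L_p}\Big(1-\frac{\mathbf 1_{p\nmid d}}{p-1}\Big).
\]
Since $2\notin\cP$ we have $0\leq\omega(p)<1$. By \eqref{Lp}, \eqref{mertens} and \eqref{HH},
\[
\prod_{\substack{w\leq p<z\\ p\in\cP'}}(1-\omega(p))^{-1}\ll\Big(\frac{\log z}{\log w}\Big)^2\qquad(2\leq w<z),
\]
uniformly in $d$, $d'$ and $h$. This is a sieve problem of dimension two. For such a problem the fundamental lemma \cite[Theorem 6.9]{FI} bounds the sifted sum by a constant times $M\prod(1-\omega(p))$, plus the sum of the error terms over $r\leq D$, provided that the sifting primes are less than $D^{1/19}$. We may take $D=x^\eta$, because $y<y^2\leq x^{\eta/19}$. Hence the sum of $R(l)$ over the $l$ in question is
\[
\ll\frac{x}{d\,\varphi(d')}\prod_{p\in\cP}\frac1{L_p}\prod_{\substack{p\in\cP\\ p\nmid dd'}}\Big(1-\frac1{p-1}\Big)+x^{1/2+(2A+2)\eta}.
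\]

We multiply by $a(d)a'(d')$ and sum over coprime $d$ and $d'$. By \eqref{RS} the last term contributes $O(x^{1/2+(2A+4)\eta})=O(x^{3/4})$. The first term contributes at most
\[
x\prod_{p\in\cP}\frac1{L_p}\Big(1-\frac1{p-1}+\sum_{k\geq1}\frac{a(p^k)}{p^k}+\sum_{k\geq1}\frac{a'(p^k)}{\varphi(p^k)}\Big).
\]
The expression in parentheses is $1+(a(p)+a'(p)-1)/p+O(E_p)$, where
\[
E_p=\frac{1+a'(p)}{p^2}+\sum_{k\geq2}\frac{a(p^k)+a'(p^k)}{p^k}.
\]
The series $\sum_pE_p$ converges by \eqref{LRS}. Since $1/L_p\leq\exp(-a(p)^2/p)$ by \eqref{Lp}, the product is of the size claimed. By \eqref{mertens} the claimed bound is $\gg x(\log x)^{-2}$, so it absorbs the term $x^{3/4}$.
\end{proof}

\subsection{Completion of the proof}
The mean of the two numerators in Lemma \ref{lem:T} is
\[
a(p)+a'(p)-1-\frac{a(p)^2+a'(p)^2}{2}=-\frac{(1-a(p))^2+(1-a'(p))^2}{2}.
\]
Thus $(TT')^{1/2}\ll xe^{-H_\cP/2}$, where $H_\cP$ is the part of $H$ with $p\in\cP$. By \eqref{mertens},
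\[
H-H_\cP\leq\sum_{y<p\leq x}\frac{2+a(p)^2+a'(p)^2}{p}+O(1)=4\log u+O(1).
\]
So the right-hand side of \eqref{split} is $O(xu^2e^{-H/2}+xe^{-cu})$. We choose $u=38/\eta+H/(2c)$. Since $H\ll\log\log x$, we have $y\geq2$ for large $x$, and Theorem \ref{thm3} follows. \qed

\section{Nearly unimodular representations}\label{sec:uni}

In this section $\pi$ satisfies \eqref{U}. For $\tau\in\R$ define
\[
g_\tau(n)=\lambda(n)\,a(n)^{-1+i\tau}\quad\text{if }\lambda(n)\neq0,\qquad g_\tau(n)=0\quad\text{otherwise.}
\]
This function is multiplicative and bounded by one. By distinguishing whether $v$ lies in $[1/2,2]$, one checks that $|v^{i\tau}-v|\leq3(1+|\tau|)|1-v|$ for all $v>0$. Hence
\begin{equation}\label{close}
\sum_p\frac{|g_\tau(p)-\lambda(p)|^2}{p}<\infty .
\end{equation}

\subsection{Approximation by bounded functions}

\begin{lemma}\label{lem:approx}
For every $\varepsilon>0$ there is a Schwartz function $\Phi$ on $\R$ such that
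\[
\lambda^\flat(n)=\int_\R\Phi(\tau)g_\tau(n)\,d\tau
\]
satisfies $|\lambda^\flat|\leq a$ and $\sum_{n\leq x}|\lambda(n)-\lambda^\flat(n)|^2\leq\varepsilon^2x$ for all $x\geq1$.
\end{lemma}

\begin{proof}
We first prove the uniform integrability
\begin{equation}\label{UI}
\lim_{K\to\infty}\ \sup_{x\geq1}\ \frac1x\sum_{\substack{n\leq x\\ a(n)>K}}a(n)^2=0 .
\end{equation}
Let $\mathcal Q$ consist of the prime powers $p^k$ with $k\geq2$ and of the primes $p$ with $a(p)>2$. For the latter $a(p)^2\leq4(1-a(p))^2$. So $\sum_{q\in\mathcal Q}a(q)^2/q$ converges, by \eqref{U} and \eqref{HH}.

For $P\geq2$ let $a_P$ be the multiplicative function which vanishes on the elements $q>P$ of $\mathcal Q$ and agrees with $a$ on all other prime powers. If $a(n)\neq a_P(n)$, then $n=ql$ with $(q,l)=1$ for one of these $q$. By \eqref{RS},
\begin{equation}\label{tail}
\sum_{\substack{n\leq x\\ a(n)\neq a_P(n)}}a(n)^2\ll x\sum_{q\in\mathcal Q,\ q>P}\frac{a(q)^2}{q}.
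\end{equation}
The function $a_P$ is bounded on prime powers, so the standard upper bound for non-negative multiplicative functions \cite[Theorem III.3.5]{Te} gives
\[
\sum_{n\leq x}a_P(n)^4\ll_Px\exp\Big(\sum_{p\leq x}\frac{a_P(p)^4-1}{p}\Big).
\]
For $p>P$ we have
\[
a_P(p)^4-1\leq2(a(p)^2-1)+9(1-a(p))^2 .
\]
This is clear if $a(p)>2$, and otherwise it follows from $a^4-1=2(a^2-1)+(a+1)^2(a-1)^2$. By \eqref{mertens} and \eqref{U} we get $\sum_{n\leq x}a_P(n)^4\ll_Px$. Thus the terms of the sum in \eqref{UI} with $a(n)=a_P(n)$ contribute $O_P(x/K^2)$. We let $K\to\infty$ and then $P\to\infty$, and \eqref{UI} follows from \eqref{tail}.

Now choose $\phi\in C_c^\infty(\R)$ with $0\leq\phi(v)\leq e^v$ everywhere and $\phi(v)=e^v$ for $|v|\leq\log K$. Write $\phi(v)=\int\Phi(\tau)e^{i\tau v}d\tau$. Then $\lambda^\flat(n)=g_0(n)\phi(\log a(n))$ if $\lambda(n)\neq0$, and $\lambda^\flat(n)=0$ otherwise. Hence $|\lambda^\flat|\leq a$ and
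\[
|\lambda(n)-\lambda^\flat(n)|\leq a(n)\mathbf 1_{a(n)>K}+K^{-1}.
\]
The lemma follows from \eqref{UI} for large $K$.
\end{proof}

\subsection{Distance to twisted characters}
For multiplicative functions $f_1,f_2$ bounded by one, Granville and Soundararajan \cite{GS} define
\[
\D(f_1,f_2;x)^2=\sum_{p\leq x}\frac{1-\Re f_1(p)\overline{f_2(p)}}{p}.
\]
This distance satisfies the triangle inequality and $\D(f_1^2,f_2^2;x)\leq2\D(f_1,f_2;x)$.

Let $\psi$ be a character modulo $q$. The Vinogradov--Korobov estimate for the Hurwitz zeta function (see \cite{Fo}) gives $L(\sigma+it,\psi)\ll\log2q+\log^{2/3}(|t|+2)$ for $\sigma>1$ and $|t|\geq1$. It follows that for $x\geq3$ and $|t|\geq1$
\begin{equation}\label{VK}
\D(1,\psi n^{it};x)^2\geq\log\log x-\log\big(\log2q+\log^{2/3}(|t|+2)\big)-O(1).
\end{equation}

\begin{lemma}\label{lem:large}
Let $m\geq2$, and fix $\tau\in\R$ and $B>0$. If $\chi$ is a character modulo $q$, $x\geq\max(q,3)$ and $\D(g_\tau,\chi n^{it};x)\leq B$, then
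\[
\log x\ll|L(\sigma_x+it,\pi\otimes\bar\chi)|\ll\log(q(|t|+3)),
\]
with constants depending on $\pi$, $\tau$ and $B$.
\end{lemma}

\begin{proof}
The second inequality is Lemma \ref{lem:upper}. For the first, put $z_p=g_\tau(p)\bar\chi(p)p^{-it}$ and $b_p=a(p)^{1-i\tau}$, with $b_p=0$ if $a(p)=0$. Then $\lambda(p)\bar\chi(p)p^{-it}=z_pb_p$, and
\[
\Re z_pb_p=1-(1-\Re z_p)+\frac{a(p)^2-1}{2}-\frac{|b_p-1|^2}{2}+\Re\big((z_p-1)(b_p-1)\big).
\]
We divide by $p$ and sum over $p\leq x$. The first term gives $\log\log x+O(1)$. The second is bounded by hypothesis, and the third by \eqref{mertens}. The fourth is bounded by \eqref{U}, because $|b_p-1|\ll_\tau|1-a(p)|$. The last is bounded by Cauchy--Schwarz, because $|z_p-1|^2\leq2(1-\Re z_p)$. Therefore
\[
\Re\sum_{p\leq x}\frac{\lambda(p)\bar\chi(p)}{p^{1+it}}=\log\log x+O(1).
\]
The hypothesis also gives $\sum_{p\mid q}1/p\leq B^2$. Since $a\leq2+(1-a)^2$, it follows from \eqref{U} that $\sum_{p\mid q}a(p)/p\ll1$. So we may replace $\lambda(p)\bar\chi(p)$ by the coefficient of $\pi\otimes\bar\chi$ at the cost of $O(1)$, and \eqref{logL} completes the proof.
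\end{proof}

For $X\geq3$ let $\mathcal M(f;X)$ be the minimum of $\D(f,\chi n^{it};X^2)^2$ over $|t|\leq X^2$ and all characters $\chi$ of modulus at most $(\log X)^{1/125}$.

\begin{lemma}\label{lem:nonpret}
Let $m\geq2$ and $\tau,\tau'\in\R$.
\begin{enumerate}
\item[(a)] If $\pi$ is essentially self-dual, then for every $\chi$ we have
\[
\inf_{|t|\leq x}\D(g_\tau,\chi n^{it};x)\to\infty\qquad(x\to\infty).
\]
\item[(b)] If $\pi'$ is nearly unimodular and is not a twist of $\tilde\pi$, then there are no $\chi$ and $t$ with $\D(g_\tau g'_{\tau'},\chi n^{it};x)^2=o(\log\log x)$.
\item[(c)] For every $B>0$, the set of $v\in[1,V]$ with $\mathcal M(g_\tau;\exp\exp v)\leq B$ has measure $O_{\tau,B}(\log V)$ as $V\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We square the function, as is done for real functions in \cite[Appendix C]{MRT}. There are a character $\xi$ and $t_0\in\R$ such that $\overline{\lambda(p)}=\lambda(p)\xi(p)p^{it_0}$ for all but finitely many $p$. For these $p$ we have $g_\tau(p)^2\xi(p)p^{it_0}=a(p)^{2i\tau}$, unless $a(p)=0$. Since $1-\cos(2\tau\log v)\ll_\tau(1-v)^2$, it follows from \eqref{U} that $\D(g_\tau^2,\bar\xi n^{-it_0};x)$ is bounded.

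Suppose that $\D(g_\tau,\chi n^{it};x)\leq B$ for some fixed $\chi$ and $B$, arbitrarily large $x$, and $|t|\leq x$. Then $\D(1,\xi\chi^2n^{i(2t+t_0)};x)$ is bounded. By \eqref{VK} this forces $|2t+t_0|<1$ for large $x$. Now Lemma \ref{lem:large} gives $\log x\ll1$, a contradiction.

(b) Suppose that $\chi$ and $t$ exist. Let $\sigma\to1^+$ and put $\ell=\log(1/(\sigma-1))$. By partial summation,
\[
\Re\sum_p\frac{g_\tau(p)g'_{\tau'}(p)\bar\chi(p)}{p^{\sigma+it}}=(1+o(1))\ell .
\]
We have $|g_\tau g'_{\tau'}-\lambda\lambda'|\leq|g_\tau-\lambda|+a\,|g'_{\tau'}-\lambda'|$. By Cauchy--Schwarz, \eqref{close} and \eqref{mertens}, replacing $g_\tau g'_{\tau'}$ by $\lambda\lambda'$ changes the sum by $O(\ell^{1/2})$.

Consider $L(s,\pi\times\pi'\otimes\bar\chi)$ with the Euler factors removed at the primes dividing $N$ or the modulus of $\chi$. In its logarithm, the coefficient of $p^{-ks}$ is at most $R(p^k)+R'(p^k)$ in absolute value, by \eqref{logcoef}. So by \eqref{HH} the terms with $k\geq2$ contribute $O(1)$. Hence this function is unbounded at $s=\sigma+it$ as $\sigma\to1^+$. But it is entire, since $\pi'$ is not a twist of $\tilde\pi$.

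(c) Let $X<X'$ be large, with $\log X'\leq(\log X)^{5/4}$, and suppose that $\mathcal M(g_\tau;\cdot)\leq B$ at both points. Let $(\chi,t)$ and $(\chi',t')$ attain the two minima. Both moduli are at most $\log X$, and the triangle inequality gives
\[
\D(1,\chi\bar\chi'n^{i(t-t')};X^2)\leq2B^{1/2}.
\]
If $|t-t'|\geq1$, then \eqref{VK} bounds the square of the left-hand side from below by $\frac16\log\log X-O(1)$, which is impossible. So $|t'|\leq X^2+1$. Lemma \ref{lem:large}, applied to $(\chi',t')$ with $x=X'^2$, now gives $\log X'\ll\log X$.

In the variable $v=\log\log X$, this says that for large $v$ the set in question meets $[v,5v/4]$ in a set of bounded diameter. As $O(\log V)$ such intervals cover $[1,V]$, the claim follows.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:end}

\subsection{Correlations of bounded multiplicative functions}
Let $f$ and $f'$ be multiplicative functions bounded by one, fix $h\neq0$, and put $C(x)=\sum_{n\leq x}f(n)f'(n+h)$. We use three results.

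\begin{enumerate}
\item[(E1)] \cite[Theorem 1.2]{OA}. If $\inf_{|t|\leq x}\D(f,\chi n^{it};x)\to\infty$ for every $\chi$, then $C(x)=o(x)$.
\item[(E2)] \cite[Corollary 1.8]{TT1}. If there are no $\chi$ and $t$ with $\D(ff',\chi n^{it};x)^2=o(\log\log x)$, then $C(x)=o(x)$ outside a set of logarithmic density zero.
\item[(E3)] The qualitative form of \cite[Theorem 3.1(ii)]{TT2}. For every $\varepsilon>0$ there is $B=B(\varepsilon,h)$ such that, if $X\geq B$ and $\mathcal M(f;X)\geq B$, then
\[
\int_{\sqrt X}^X\frac{|C(2x)-C(x)|}{x}\,\frac{dx}{x}\leq\varepsilon\log X .
\]
\end{enumerate}

\subsection{The endgame}
By Section \ref{sec:red} we may assume that $\pi$ and $\pi'$ are nearly unimodular. Given $\varepsilon>0$, choose $\Phi$ and $\Phi'$ for $\pi$ and $\pi'$ by Lemma \ref{lem:approx}, and put
\[
C_{\tau,\tau'}(x)=\sum_{n\leq x}g_\tau(n)g'_{\tau'}(n+h).
\]
By Cauchy--Schwarz and \eqref{RS}, replacing $\lambda$ and $\lambda'$ by $\lambda^\flat$ and $\lambda'^\flat$ changes $S(x)$ by $O(\varepsilon x)$ when $x\geq|h|$. Hence
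\begin{equation}\label{final}
\frac{|S(x)|}{x}\leq\iint_{\R^2}|\Phi(\tau)\Phi'(\tau')|\,\frac{|C_{\tau,\tau'}(x)|}{x}\,d\tau\,d\tau'+O(\varepsilon),
\end{equation}
with an implied constant independent of $\varepsilon$. We have $|C_{\tau,\tau'}(x)|\leq x$. By Fubini's theorem and dominated convergence, it suffices to prove each assertion for $C=C_{\tau,\tau'}$ in place of $S$, with $\tau$ and $\tau'$ fixed. We then let $\varepsilon\to0$ in \eqref{final}.

For Theorem \ref{thm1} the required assertion follows from Lemma \ref{lem:nonpret}(a) and (E1). For Theorem \ref{thm2}(a) it follows from Lemma \ref{lem:nonpret}(b) and (E2).

For Theorem \ref{thm2}(b) consider the bounded function $F(x)=|C(2x)-C(x)|/x$. Let $\varepsilon_1>0$. By (E3) and Lemma \ref{lem:nonpret}(c),
\[
\int_{v-\log2}^{v}F(\exp\exp w)\,dw\leq2\varepsilon_1
\]
for all $v\in[1,V]$ outside a set of measure $O_{\varepsilon_1}(\log V)$. Integrating over $v$ and letting $\varepsilon_1\to0$, we find that $F$ has mean value zero with respect to $dx/(x\log x)$. The same is then true of $F(x/2^j)$ for each fixed $j$. For every $J\geq1$ we have
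\[
\frac{|C(x)|}{x}\leq\sum_{j=1}^J2^{-j}F(x/2^j)+2^{-J}.
\]
So $|C(x)|/x$ has mean value zero as well, which completes the proof. \qed

\begin{remark}\label{rem1}
Self-duality was used only in Lemma \ref{lem:nonpret}(a). Suppose instead that for every $\chi$
\begin{equation}\label{weyl}
\sup_{\sigma>1}|L(\sigma+it,\pi\otimes\chi)|=o(\log|t|)\qquad(|t|\to\infty).
\end{equation}
If $\D(g_\tau,\chi n^{it};x)$ were bounded along a sequence $x\to\infty$ with $|t|\leq x$, Lemma \ref{lem:large} would give $|t|\to\infty$ and $|L(\sigma_x+it,\pi\otimes\bar\chi)|\gg\log|t|$. This contradicts \eqref{weyl}. Thus $S(x)=o(x)$ for all $\pi'$ and $h$ whenever $m\geq2$ and $\pi$ satisfies \eqref{weyl}, which is any improvement in order of magnitude on Lemma \ref{lem:upper}.

Some input of this kind appears to be needed. The counterexample to Elliott's original conjecture in \cite[Appendix B]{MRT} is a function of modulus one that imitates different characters $n^{it}$ at widely separated scales, and its autocorrelations are large at those scales. We cannot rule out that the coefficients of a cusp form that is not essentially self-dual behave in this way.
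\end{remark}

\end{document}
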